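\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notdef}[theorem]{Notation and definitions}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\CC{{\mathcal C}}
\def\CI{{\mathcal I}}
\def\CT{{\mathcal T}}
\def\Miss{\operatorname{Miss}}
\def\Id{\operatorname{id}}

\begin{document}

\title[Two-way automata and the cost of alternation]
{Two-way automata, idempotent diagrams, and the cost of alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that simulating an $n$-state two-way alternating finite automaton by a two-way nondeterministic one takes $2^{\Theta(n\log n)}$ states in the worst case, already over two letters.
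More precisely, over arbitrary alphabets the cost lies between $n^{n/6-o(n)}$ and $n^{n}2^{O(n)}$.
The lower bound combines known facts on idempotents in the semigroup of two-way behaviours with a new estimate for replacing the factors of a product in a random order.
\end{abstract}

\maketitle


\section{Introduction}

Let $A$ be a two-way alternating finite automaton (2AFA) with $n$ states. Its language is regular~\cite{LLS}, so $A$ is equivalent to a two-way nondeterministic finite automaton (2NFA). Let $\kappa(n)$ be the least number of states which always suffices for this 2NFA, over all finite alphabets. Geffert and Okhotin~\cite{GO} proved that simulation by a \emph{one-way} nondeterministic automaton costs $2^{\Theta(n\log n)}$ states, whence $\kappa(n)\leq 2^{O(n\log n)}$. Exponential lower bounds for $\kappa(n)$ are known~\cite{Ge}, and we refer to~\cite{KZ} for a general study of two-way alternation. To our knowledge, it has remained open whether two-way motion can bring the cost down to $2^{O(n)}$.

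We show that it cannot. We prove that
$$2^{\frac16 n\log_2 n-O(n\log\log n)}\;\leq\;\kappa(n)\;\leq\;2^{n\log_2 n+O(n)}$$
(Theorems~\ref{lower} and~\ref{upper}). The lower bound uses a fixed alphabet of 14 letters, and a bound $2^{\Omega(n\log n)}$ holds over two letters. This determines the order of $\log\kappa(n)$. We do not determine the leading constant.

Our starting point is the recent work of OpenAI~\cite{O1,O2}, which gives exponential lower bounds for complementing 2NFAs and for the determinization problem of Sakoda and Sipser~\cite{SS}. The behaviour of a 2NFA on a word is a binary relation, called a diagram. In~\cite{O1}, recurrent classes are attached to an idempotent diagram, and the number of classes lost along a chain of idempotents is bounded. We recall these results with proofs in Section~\ref{Section-diagrams}. We also take from those papers the use of minimal idempotents, and the idea of combining two separately harmless operations through an auxiliary wire. Their arguments gain a constant factor for each state of the simulated automaton, whereas we need a factor $n^{\Omega(1)}$.

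This gain has two sources. The first is circular waiting, described in Section~\ref{Section-circuits}. A guard stops a chosen set of forward signals unless a backward signal arrives, and one further gate stops the backward signal unless a forward signal arrives. A single such gate can activate a very large number of guards. The second is Theorem~\ref{replacement}. When the guards are inserted in a random order, every class lost through this gate either belongs to a small exceptional set, or has had its path destroyed many times. The proof is a backwards analysis in the sense of~\cite{Se}. In Section~\ref{Section-costs} we deduce that about $3t$ states yield a factor $t^{t-o(t)}$, and in Section~\ref{Section-automata} we take $t$ close to~$\sqrt n$.

The classical tool for nondeterministic lower bounds is a fooling set at one cut of the input. It is of no help here, because a two-way automaton can cross the cut repeatedly (Example~\ref{orders}). Nor can we use one-way alternating automata or complements of 2NFAs, as in~\cite{Ge,O1}, since their languages have nondeterministic automata with $2^{O(n)}$ states~\cite{CKS,Va}. The proof has to exploit the requirement that every branch of an accepting computation be finite (Example~\ref{greatest}).


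\section{Preliminaries on two-way circuits} \label{Section-circuits}

In this section, we construct the alternating automata used for the lower bound and establish a few identities between the circuits which they evaluate.

A 2AFA reads its input between two endmarkers, starting in its initial state on the left one. A transition depends on the state and the scanned symbol, and moves the head by $-1$, $0$ or $+1$ without leaving the tape. Every state is existential or universal, and some states are accepting. The set of \emph{winning} configurations is the smallest set which contains the accepting configurations, the existential ones with a winning successor, and the universal ones whose successors are all winning. A word is accepted if the initial configuration is winning. A 2NFA is a 2AFA without universal states.

We fix an integer $N\geq1$ and write $[k]=\{1,\ldots,k\}$. The Boolean values of $k$ wires are identified with a subset of~$[k]$.

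\begin{notdef}\leavevmode
\begin{enumerate}
\item A \emph{type} is a pair $(k,h)$ of nonnegative integers. It stands for $k$ forward wires, running from left to right, and $h$ backward wires.
\item A \emph{morphism} $f:(k,h)\to(k',h')$ is an order-preserving map
$$2^{[k]}\times 2^{[h']}\longrightarrow 2^{[k']}\times 2^{[h]},\qquad (X,Z')\longmapsto (X',Z).$$
Here $X,Z$ are the values at the left boundary, and $X',Z'$ are those at the right boundary.
\item If $f':(k',h')\to(k'',h'')$, the \emph{product} $ff'$ is obtained by placing $f$ to the left of~$f'$. It sends $(X,Z'')$ to $(X'',Z)$, computed from the \emph{least} solution of
$$f(X,Z')=(X',Z),\qquad f'(X',Z'')=(X'',Z').$$
This product is associative, because the least solution of a monotone system can be computed block by block~\cite{Be}.
\item A morphism is \emph{elementary} if it leaves the wires of one direction unchanged and performs one of the following operations on the others: permuting them, adding a wire of value~$0$, deleting a wire, or replacing the value of one wire by a monotone function of the wires of both directions.
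\item A \emph{circuit} is a product of elementary morphisms, all types having entries at most~$N$.
\end{enumerate}
\end{notdef}

\begin{notation}
Let $k,h\leq N$. By an \emph{ideal} we mean a nonempty family $\CI$ of subsets of~$[k]$ which is closed under taking subsets. The \emph{guard} $g_\CI$ is the endomorphism of $(k,h)$ given by
$$g_\CI(X,Z)=\begin{cases}(\emptyset,\emptyset)&\text{if } X\in\CI \text{ and } Z=\emptyset,\\ (X,Z)&\text{otherwise.}\end{cases}$$
We use the same symbol in all types. For $Y\neq\emptyset$, the ideal of proper subsets of $Y$ is written~$\partial Y$. If $h\geq1$, define the endomorphism $b$ of $(k,h)$ by
$$b(X,Z)=\begin{cases}(\emptyset,\emptyset)&\text{if } X=\emptyset \text{ and } Z=\{h\},\\ (X,Z)&\text{otherwise.}\end{cases}$$
Finally, let $\lambda:(k,h-1)\to(k,h)$ discard the backward wire~$h$, and let $\mu:(k,h)\to(k,h-1)$ supply the value~$1$ on this wire. Both leave the other wires unchanged.
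\end{notation}

\begin{lemma} \label{waiting}
The morphisms $g_\CI$, $b$, $\lambda$, $\mu$ are circuits, and
$$g_\CI\, g_{\CI'}=g_{\CI\cup\CI'},\qquad \lambda\, g_\CI\,\mu=\Id,\qquad \lambda\, g_\CI\, b\,\mu=g_\CI .$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the monotone condition ``$X\notin\CI$ or $Z\neq\emptyset$''. The guard is obtained by replacing each forward wire $x$ in turn by $x\wedge\varphi$. Indeed, nothing changes if $\varphi$ holds, and otherwise $\varphi$ remains false throughout. The morphism $b$ is the mirror image of a guard, and $\lambda,\mu$ are clearly circuits.

The first identity is immediate. In $\lambda g_\CI\mu$, the guard always receives the backward signal~$h$, so it stops nothing. Now give an input $(X,Z)$ to $\lambda g_\CI b\mu$, so that $b$ receives $Z\cup\{h\}$ from the right. If $Z\neq\emptyset$, this set passes~$b$, and then $X$ passes the guard. If $X\notin\CI$, then $X$ passes the guard and is nonempty, so $Z\cup\{h\}$ passes~$b$. In both cases the output is $(X,Z)$. If $X\in\CI$ and $Z=\emptyset$, giving the value~$0$ to all wires between $g_\CI$ and~$b$ is a solution, hence the least one. The output is then $(\emptyset,\emptyset)$.
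\end{proof}

\begin{lemma} \label{contexts}
Let $k,h\leq N$ and let $Y$ be a subset of $[k]$ of cardinality $t\geq1$.
\begin{enumerate}
\item If $k\notin Y$, there are circuits $u,v$ such that, for every ideal $\CI\subseteq 2^{[k-1]}$, the product $u\,g_\CI\,v$ is the guard $g_{\CI\cap 2^Y}$ of type $(k-1,h)$.
\item There are circuits $u,v$ such that $u\,g_{\partial Y}\,v=\Id$ and $u\,g_{2^Y}\,v=g_{2^{\{1\}}}$ in type $(k-t+1,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u$ add the forward wire~$k$, with value $1$ exactly when $X\not\subseteq Y$, and let $v$ delete it. The middle guard never stops a set containing~$k$.

(b) Let $u$ copy the forward wire $1$ to all wires of~$Y$ and send the other forward wires bijectively to $[k]\setminus Y$. Let $v$ delete the extra copies and restore the numbering. The image of $X$ lies in $\partial Y$ exactly when $X=\emptyset$, and in $2^Y$ exactly when $X\subseteq\{1\}$.
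\end{proof}

\begin{notation} \label{alphabet}
Call $x_1,\ldots,x_{N+2}$ the forward wires and $z_1,\ldots,z_{N+2}$ the backward wires of the type $(N+2,N+2)$. The alphabet $\Sigma$ has 14 letters, interpreted as endomorphisms of this type. Seven of them are the transposition of $x_1$ and $x_2$, the cyclic shift of the forward wires, and the assignments
$$x_1:=0,\qquad x_1:=1,\qquad x_1:=x_1\vee x_2,\qquad x_1:=x_1\wedge x_2,\qquad x_1:=x_1\wedge z_1 .$$
The other seven are their mirror images. A nonempty word is interpreted as the product of its letters. It \emph{realizes} $f:(k,h)\to(k',h')$ if this product is
$$(X,Z')\longmapsto f\big(X\cap[k],\,Z'\cap[h']\big).$$
Let $L_N$ be the set of nonempty words which, on the input $(\emptyset,\emptyset)$, give the value~$1$ to $z_1$ at the left boundary.
\end{notation}

\begin{proposition} \label{realization} \leavevmode
\begin{enumerate}
\item If $w,w'$ realize composable circuits $f,f'$, then $ww'$ realizes $ff'$. Every circuit is realized by some word.
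\item The language $L_N$ is recognized by a 2AFA with $2N+6$ states.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The first claim follows from the definition of the product, so it remains to realize elementary morphisms. By symmetry we consider operations on forward wires. All permutations are available, so by conjugation the five assignments can be applied to arbitrary wires. To perform $x_j:=\varphi$, write $\varphi$ as a disjunction of conjunctions. Compute the conjunctions one after another in $x_{N+2}$, accumulate their disjunction in $x_{N+1}$, and copy the result to~$x_j$. No backward value depends on a forward one, so these assignments take effect from left to right. Finally, assign $0$ on the left to all wires outside the source type, and on the right to all wires outside the target type. This last step also realizes the addition and the deletion of a wire.

(b) Take one existential state for each wire, one universal state and one accepting state. The state of a wire, scanning a letter, evaluates the output of that letter on that wire. It evaluates an input $x_j$ by moving left in state~$x_j$, and an input $z_j$ by moving right in state~$z_j$. For a disjunction it chooses one of the two inputs. For a conjunction it enters the universal state without moving, and this state evaluates both inputs; a letter contains at most one conjunction. For the constant~$1$ it enters the accepting state, and for the constant~$0$ it has no transition.

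The initial state is~$z_1$. The only transition on an endmarker takes $z_1$ from the left endmarker to the next cell. The winning configurations of wire states on input letters are then exactly the outputs equal to~$1$ in the least solution.
\end{proof}


\section{Diagrams and their idempotents} \label{Section-diagrams}

We collect here the facts about behaviours of 2NFAs which will be needed. Relations are composed from left to right, and $R^*$ is the reflexive and transitive closure of~$R$.

Let $Q$ be a set of cardinality~$m$, with two disjoint copies $Q^+$ and~$Q^-$. A \emph{diagram} is a relation on $Q^+\sqcup Q^-$, viewed as a set of edges from the entries to the exits of a box. The box has entries $Q^+$ and exits $Q^-$ on its left side, and entries $Q^-$ and exits $Q^+$ on its right side. The \emph{network} $(x_1,\ldots,x_\ell)$ is the directed graph obtained by placing diagrams in a row and identifying each inner exit with the entry of the same name in the adjacent box. The product $x_1\cdots x_\ell$ consists of the pairs of an outer entry and an outer exit joined by a path. This defines a finite semigroup~$\CT$, that of the partitioned binary relations of~\cite{MM}.

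Write $F_x$, $L_x$, $R_x$ for the parts of $x$ contained in $Q^+\times Q^+$, $Q^+\times Q^-$, $Q^-\times Q^+$ respectively. We call $L_x$ and $R_x$ the \emph{returns} of~$x$. Clearly
$$F_{xy}=F_x(L_yR_x)^*F_y,\qquad L_x\subseteq L_{xy},\qquad R_y\subseteq R_{xy}.$$
Reversing every edge and exchanging the two signs is an automorphism $x\mapsto\bar x$ of~$\CT$. It carries the fourth part of $x$ to~$F_{\bar x}$.

\begin{notation}
A \emph{rectangle} of $x$ is a subset of $x$ of the form $A\times B$. Let $\rho(x,y)$ be the least number of rectangles of $x$ which cover $x\setminus y$. Thus $\rho(x,y)\leq 2m$, and $\rho(x,y)=0$ if and only if $x\subseteq y$.
\end{notation}

\begin{lemma} \label{transport}
For all $u,v,x,y\in\CT$, we have $\rho(uxv,uyv)\leq\rho(x,y)$.
\end{lemma}

\begin{proof}
Let $A\times B$ be a rectangle of the middle factor of the network $(u,x,v)$. The outer entries leading to $A$ and the outer exits reachable from $B$ form a rectangle of $uxv$. A path for a pair in $uxv\setminus uyv$ must use an edge of $x\setminus y$ in the middle factor. So a cover of $x\setminus y$ yields a cover of $uxv\setminus uyv$.
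\end{proof}

Let $e\in\CT$ be idempotent. For $x\in e\CT e$, set
$$H_e=(L_eR_e)^*,\qquad U_e(x)=H_eF_xH_e,\qquad P_e=U_e(e).$$
The returns of any $x,y\in e\CT e$ contain those of~$e$. Hence
$$F_xH_eF_y\subseteq F_{xy}\qquad\text{and}\qquad U_e(x)U_e(y)\subseteq U_e(xy), \leqno(*)$$
with equality if $x$ and $y$ have the same returns as~$e$. In particular $P_e^2=P_e$.

\begin{notdef}
A point $c\in Q^+$ is \emph{recurrent} if $c\,P_e\,c$. The \emph{forward classes} of $e$ are the classes of recurrent points under mutual $P_e$-relatedness. An element $x\in e\CT e$ \emph{keeps} such a class if $c\,U_e(x)\,c$ for one of its points~$c$, hence by~$(*)$ for all of them. The \emph{backward classes} of $e$ are the forward classes of~$\bar e$, and $x$ keeps one of them if $\bar x$ does. Classes of different directions are regarded as distinct. We write $\Miss_e(x)$ for the set of classes, of both directions, which $x$ does not keep.
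\end{notdef}

These notions and the next proposition, with its proof, are due to~\cite{O1}.

\begin{proposition} \label{chain}
Let $e$ be idempotent and let $x,y\in e\CT e$.
\begin{enumerate}
\item $\Miss_e(xy)\subseteq\Miss_e(x)\cup\Miss_e(y)$.
\item $\rho(e,x)\leq|\Miss_e(x)|$.
\item Let $e=e_0,e_1,\ldots,e_\ell$ be idempotents with $e_i\in e_{i-1}\CT e_{i-1}$. If a set $J$ of classes of $e$ contains every $\Miss_e(e_i)$, then $\sum_{i=1}^\ell\rho(e_{i-1},e_i)\leq 2|J|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue with forward classes. The backward ones are treated by applying $x\mapsto\bar x$. Part (a) follows from~$(*)$.

(b) For a recurrent point~$c$, the set
$$\{p\mid p\,F_eP_e\,c\}\times\{q\mid c\,P_eF_e\,q\}$$
is contained in $F_e$ and depends only on the class of~$c$. These rectangles cover~$F_e$, because $F_e=F_eP_e^jF_e$ for all $j\geq1$ and a long $P_e$-path repeats a point. If $x$ keeps the class of~$c$, its rectangle lies in $F_eP_eU_e(x)P_eF_e\subseteq F_x$. The returns of $e$ lie in $x$ as well, and (b) follows.

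(c) Let $f\in e\CT e$ be idempotent and consider the network $(f,e,f)$. Since $ef=fe=f$, the relation $F_fH_f$ describes the paths from the left entries to the vertices $Q^+$ of either inner boundary. Therefore $F_fH_fF_e\subseteq F_fH_f$. Using paths to the right exits, we get $F_eH_fF_f\subseteq H_fF_f$ in the same way. As $H_e\subseteq H_f$, it follows that
$$P_fP_e\subseteq P_f\qquad\text{and}\qquad P_eP_f\subseteq P_f .$$

We claim that every class $C$ of $f$ contains either a class of $e$ kept by~$f$, or two distinct classes of~$e$. Take $s\in C$ and write $s\,H_f\,p\,F_f\,q\,H_f\,s$. A path from $p$ to $q$ in the network $(e,f,e)$ begins and ends with an edge of~$F_e$. By the proof of~(b), these two edges lie in the rectangles of recurrent points $c$ and $c'$ of~$e$. Then
$$p\,P_e\,c,\qquad c\,P_eF_fP_e\,c',\qquad c'\,P_e\,q .$$
In particular $c\,U_e(f)\,c'$. Since $s\,P_f\,s$, the inclusions above give $s\,P_f\,c\,P_f\,c'\,P_f\,s$, and they show that the $e$-classes of $c$ and $c'$ are contained in~$C$. If these two classes coincide, then $c\,U_e(f)\,c'\,P_e\,c$, so the class is kept by~$f$. This proves the claim.

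Mark one point in each class of $e$ outside~$J$, and let $n_i$ be the number of classes of $e_i$ without a marked point. Thus $n_0=|J|$. As $U_e(e_i)\subseteq U_{e_{i-1}}(e_i)$, every class of $e_{i-1}$ containing a marked point is kept by~$e_i$. Give weight $1/2$ to the classes in $\Miss_{e_{i-1}}(e_i)$, and weight~$1$ to the other unmarked classes of~$e_{i-1}$. By the claim, each unmarked class of $e_i$ contains weight at least~$1$. Hence
$$n_i\leq n_{i-1}-\tfrac12\,|\Miss_{e_{i-1}}(e_i)| .$$
Summing over $i$ and using (b), we obtain~(c).
\end{proof}

For each forward class $C$ of~$e$, fix $c\in C$ and points $p_C,q_C$ such that $c\,H_e\,p_C\,F_e\,q_C\,H_e\,c$. For $x\in e\CT e$, write $C\to_x C'$ if $(p_C,q_{C'})\in F_x$. By~$(*)$, this holds if and only if $U_e(x)$ relates the points of $C$ to those of~$C'$. Consequently:
\begin{itemize}
\item $\to_e$ is a partial order on the forward classes, which we denote by $\leq$;
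\item $C\to_x C'\to_y C''$ implies $C\to_{xy}C''$;
\item $x$ keeps $C$ if and only if $C\to_x C$.
\end{itemize}

\begin{lemma} \label{units}
Let $z$ be invertible in the monoid $e\CT e$. There is an automorphism $\pi_z$ of the poset of forward classes such that $\pi_z(C)\to_{z^{-1}}C$, and such that $C\to_zC'$ if and only if $\pi_z(C)\leq C'$.
\end{lemma}

\begin{proof}
We have $L_e\subseteq L_z\subseteq L_{zz^{-1}}=L_e$, and likewise for the other returns of $z$ and~$z^{-1}$. Hence $U_e(z)U_e(z^{-1})=P_e=U_e(z^{-1})U_e(z)$. Given $c\in C$, choose $s$ with $c\,U_e(z)\,s\,U_e(z^{-1})\,c$. Then $s$ is recurrent, and its class $\pi_z(C)$ satisfies
$$C\to_z\pi_z(C)\to_{z^{-1}}C .$$
Composing with these two arrows shows that $C\to_zC'$ is equivalent to $\pi_z(C)\leq C'$, and that $C\leq C'$ is equivalent to $\pi_z(C)\leq\pi_z(C')$. As the poset is finite, $\pi_z$ is an automorphism.
\end{proof}

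If the product of a network is an invertible element $z$ of $e\CT e$, a \emph{path for~$C$} in this network means a path from the entry $p_C$ to the exit $q_{\pi_z(C)}$. Paths for backward classes are defined in the reversed network. Part (a) below is the crossing argument of the transport lemma in~\cite{O1}.

\begin{lemma} \label{paths}
Consider a network whose product $z$ is invertible in $e\CT e$.
\begin{enumerate}
\item Paths for two distinct classes of the same direction cannot use edges of the same rectangle of a given factor.
\item Replace some factors in such a way that the new product $z'$ is again invertible in $e\CT e$. A path for $C$ whose edges are all still present is a path for $C$ in the new network.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If paths for $C$ and $C'$ use the same rectangle, we can exchange their final parts. Then $C\to_z\pi_z(C')$ and $C'\to_z\pi_z(C)$. So $\pi_z(C)=\pi_z(C')$, and $C=C'$.

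(b) The path shows that $\pi_{z'}(C)\leq\pi_z(C)$. Both classes are images of $C$ under automorphisms, so they have the same number of classes below them. Hence they are equal.
\end{proof}


\section{Replacing factors in a random order} \label{Section-random}

We now change the factors of a network one at a time and follow a path for each class, choosing a new path only when the old one is destroyed. We first isolate the counting argument.

Let $K\geq1$ be an integer. For an ordering $j_1,\ldots,j_K$ of~$[K]$, put $T_i=\{j_1,\ldots,j_i\}$ for $0\leq i\leq K$. Let $\CC$ be a finite set, and suppose given a subset $S(C,T)$ of $[K]\setminus T$ for all $C\in\CC$ and $T\subseteq[K]$. The \emph{renewal times} of $C$ are defined as follows. The first one is~$0$, and the one following $i$ is the least $i'>i$ with $j_{i'}\in S(C,T_i)$, if there is any.

\begin{lemma} \label{renewal}
Suppose that, for every ordering, each $i\geq1$ is a renewal time of at most $\alpha$ elements of~$\CC$. For each $T\subseteq[K]$, let $B_T$ be a subset of $\CC$ with $|B_T|\leq\beta$. Let $s\geq1$ and $0<\theta\leq1$. Then there is an ordering for which the set
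$$J=\{C\in\CC\mid C\in B_{T_i}\text{ for some renewal time $i$ of $C$}\}$$
satisfies $|J|\leq \alpha K/s+\beta\,(3K)^\theta\theta^{-s}$.
\end{lemma}

\begin{proof}
Define $w_0=1$ and $w_r=\frac\theta r(w_0+\cdots+w_{r-1})$ for $r\geq1$. Then $w_{r+1}=\frac{r+\theta}{r+1}\,w_r\leq w_r$, and
$$w_0+\cdots+w_K=\prod_{r=1}^K\Big(1+\frac\theta r\Big)\leq\exp\big(\theta(1+\ln K)\big)\leq(3K)^\theta .$$
Choose the ordering uniformly at random. If $i$ is a renewal time of~$C$, let $W_i(C)=\theta^\nu$, where $\nu$ is the number of renewal times of $C$ in $\{1,\ldots,i\}$. Otherwise let $W_i(C)=0$.

Fix $C$, $i$, and a set $T$ of cardinality~$i$. We prove the following by induction on $r\in\{0,\ldots,i\}$. \emph{Conditionally on $T_i=T$, and on any values of $j_1,\ldots,j_{i-r}$ in $T$ for which $i-r$ is a renewal time of~$C$, the expectation of $W_i(C)$ is at most $w_rW_{i-r}(C)$.}

This is clear for $r=0$. For $r\geq1$, the remaining $r$ elements of $T$ come in a uniformly random order. If none of them lies in $S(C,T_{i-r})$, then $W_i(C)=0$. Otherwise fix one which does, and let $r''$ be the number of elements of $T$ which come after it. Then $r''$ is uniform on $\{0,\ldots,r-1\}$. The next renewal time is $i-r'$ with $r''\leq r'<r$, and $W_{i-r'}(C)=\theta W_{i-r}(C)$. Condition further on the ordering up to that time and apply the induction hypothesis. This bounds the expectation of $W_i(C)$ by
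$$\theta W_{i-r}(C)\,\mathbb E(w_{r'})\leq\theta W_{i-r}(C)\,\mathbb E(w_{r''})=w_rW_{i-r}(C),$$
which completes the induction.

Taking $r=i$, we get $\mathbb E\big(W_i(C)\mid T_i=T\big)\leq w_i$. The set $B_{T_i}$ depends only on~$T_i$, so
$$\mathbb E\Big(\sum_{i=0}^K\sum_{C\in B_{T_i}}W_i(C)\Big)\leq\beta\sum_{i=0}^Kw_i\leq\beta\,(3K)^\theta .$$
Fix an ordering for which the double sum is at most $\beta(3K)^\theta$. An element of $J$ with fewer than $s$ positive renewal times contributes at least $\theta^s$ to this sum, so there are at most $\beta(3K)^\theta\theta^{-s}$ such elements. There are at most $\alpha K$ renewals at positive times altogether, so at most $\alpha K/s$ elements have $s$ or more of them.
\end{proof}

\begin{theorem} \label{replacement}
Let $e\in\CT$ be idempotent. Let $u,v,y,y'$ and $x_j,x'_j$, for $j\in[K]$, be diagrams such that $\rho(x_j,x'_j)\leq\alpha$ and $\rho(y,y')\leq\beta$. For $T\subseteq[K]$, let $x_T$ be the product $x_1\cdots x_K$ with $x_j$ replaced by $x'_j$ for every $j\in T$, and set
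$$z_T=e\,u\,x_T\,y\,v\,e,\qquad z'_T=e\,u\,x_T\,y'\,v\,e .$$
Assume that every $z_T$ is invertible in $e\CT e$. Then, for $s\geq1$ and $0<\theta\leq1$, there is an ordering of $[K]$ such that
$$\Big|\bigcup_{i=0}^K\Miss_e\big(z'_{T_i}z_{T_i}^{-1}\big)\Big|\leq\frac{2\alpha K}s+2\beta\,(3K)^\theta\theta^{-s}.$$
\end{theorem}

\begin{proof}
Let $\CC$ be the set of classes of~$e$. Let $G_T$ be the network of $K+5$ factors which defines~$z_T$, the $K$ factors of $x_T$ being kept separate. For every $C$ and~$T$, choose a path $\Gamma(C,T)$ for $C$ in~$G_T$. Let $S(C,T)$ be the set of those $j\notin T$ for which this path uses an edge of $x_j\setminus x'_j$ in the $j$-th factor of~$x_T$. Let $B_T$ be the set of those $C$ for which it uses an edge of $y\setminus y'$ in the factor~$y$. Since $y\setminus y'$ is covered by at most $\beta$ rectangles of~$y$ and there are two directions, Lemma~\ref{paths}(a) gives $|B_T|\leq2\beta$.

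Fix an ordering. The \emph{current path} of $C$ at time $i$ is $\Gamma(C,T_{i_0})$, where $i_0$ is the last renewal time of $C$ with $i_0\leq i$. By the definition of renewal times, all its edges are present in~$G_{T_i}$. So it is a path for $C$ in $G_{T_i}$, by Lemma~\ref{paths}(b). If $i\geq1$ is a renewal time of~$C$, the current path at time $i-1$ uses an edge of $x_{j_i}\setminus x'_{j_i}$ in position~$j_i$. By Lemma~\ref{paths}(a) applied to $G_{T_{i-1}}$, this happens for at most $2\alpha$ classes.

Now apply Lemma~\ref{renewal} with $2\alpha$ and~$2\beta$, obtaining an ordering and a set~$J$. Let $C\notin J$, say a forward class, and let $T=T_i$. The current path of $C$ at time $i$ avoids $y\setminus y'$, so it survives when $y$ is replaced by~$y'$. Therefore
$$C\to_{z'_T}\pi_{z_T}(C)\to_{z_T^{-1}}C,$$
and $z'_Tz_T^{-1}$ keeps~$C$. The same holds for backward classes, in the reversed networks. Thus $J$ contains the union in the statement.
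\end{proof}


\section{From diagrams to circuits} \label{Section-costs}

Throughout this section, we fix a 2NFA over $\Sigma$ with state set $Q$ of cardinality~$m$. Nothing is assumed yet about its language.

A nonempty word $w$ has a diagram $D(w)$. The entries $q^+$ and $q^-$ stand for starting in state $q$ on the first and on the last letter of~$w$. The exits $q^+$ and $q^-$ stand for leaving $w$ in state $q$ to the right and to the left. An edge records the existence of a computation inside $w$ from the entry to the exit. Clearly $D(ww')=D(w)D(w')$.

\begin{notation}
For a circuit~$f$, let $\Lambda(f)$ be the set of diagrams of the words realizing~$f$. By Proposition~\ref{realization}, it is nonempty and $\Lambda(f)\Lambda(f')\subseteq\Lambda(ff')$. If $f$ and $f'$ have the same source and the same target, define the \emph{cost}
$$d(f,f')=\min\{\rho(x,x')\mid x\in\Lambda(f),\;x'\in\Lambda(f')\}.$$
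In type $(k,h)$, we set
$$\alpha(k,h,t)=d(g_{\partial Y},g_{2^Y})\quad\text{for } |Y|=t\geq1,\qquad\quad\beta(k,h)=d(\Id,b)\quad\text{for }h\geq1 .$$
\end{notation}

By Lemma~\ref{transport}, all circuits $u,v$ of suitable types satisfy
$$d(ufv,uf'v)\leq d(f,f'). \leqno(**)$$
Taking permutations for $u$ and~$v$, we see that $\alpha(k,h,t)$ does not depend on the choice of~$Y$.

\begin{lemma} \label{easy}
Let $1\leq t\leq k\leq N$ and $0\leq h\leq N$.
\begin{enumerate}
\item $\beta(k',h')\leq\beta(k,h)$ if $k'\leq k$ and $1\leq h'\leq h$.
\item $\alpha(k,h-1,t)\leq\beta(k,h)$ if $h\geq1$.
\item $\alpha(k-t+1,h,1)\leq\alpha(k,h,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three follow from~$(**)$. For~(a), supply the value $0$ on $k-k'$ forward wires and on $h-h'$ backward wires other than~$h$, discard their outputs, and renumber. For~(b), take $u=\lambda g_{2^Y}$ and $v=\mu g_{\partial Y}$. By Lemma~\ref{waiting}, $uv=g_{\partial Y}$ and $ubv=g_{2^Y}$. For~(c), use Lemma~\ref{contexts}(b).
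\end{proof}

The next proposition is the main step. At the price of two wires, it divides the cost of a guard by $t/4$, up to an error which is tiny compared with the cost of~$b$.

\begin{proposition} \label{step}
Let $t\geq8$, $t^2<k\leq N$ and $1\leq h\leq N$. Then
$$\alpha(k-1,h-1,t)\leq\frac4t\,\alpha(k,h,t)+12\Big(\frac{3\ln t}t\Big)^t\beta(k,h).$$
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(k,h,t)$, $\beta=\beta(k,h)$ and $K=t^t$. Since $\binom{t^2}t\geq t^t$, there are distinct subsets $Y_1,\ldots,Y_K$ of $[k-1]$ of cardinality~$t$. In type $(k,h)$, choose
$$x_j\in\Lambda(g_{\partial Y_j}),\qquad x'_j\in\Lambda(g_{2^{Y_j}}),\qquad y\in\Lambda(\Id),\qquad y'\in\Lambda(b)$$
with $\rho(x_j,x'_j)=\alpha$ and $\rho(y,y')=\beta$. Choose also $u\in\Lambda(\lambda)$ and $v\in\Lambda(\mu)$.

Let $M$ be the finite semigroup $\Lambda(\Id)$ for the type $(k,h-1)$, and let $e$ be an idempotent in its minimal ideal. Then $eMe$ is a group with identity~$e$. Define $z_T$ and $z'_T$ as in Theorem~\ref{replacement}, and consider the ideals
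$$\CI_T=\partial Y_1\cup\cdots\cup\partial Y_K\cup\{Y_j\mid j\in T\}.$$
By Lemma~\ref{waiting}, we have $x_T\in\Lambda(g_{\CI_T})$ in type $(k,h)$, and therefore $z_T\in eMe$. So $z_T$ is invertible, with inverse in~$M$. The same lemma shows that $z'_Tz_T^{-1}\in\Lambda(g_{\CI_T})$ in type $(k,h-1)$.

Apply Theorem~\ref{replacement} with $s=t$ and $\theta=1/\ln t$. Since $(3K)^\theta\leq3^{t+1}$, we obtain an ordering and a set $J$ containing every $\Miss_e(z'_{T_i}z_{T_i}^{-1})$, with
$$|J|\leq\frac{2\alpha K}t+6\beta\,(3\ln t)^t .$$
Put $f_{-1}=e$. For $0\leq i\leq K$, let $f_i$ be the idempotent power of
$$f_{i-1}\,z'_{T_i}z_{T_i}^{-1}\,f_{i-1}.$$
Then $f_i\in f_{i-1}\CT f_{i-1}$, and $\Miss_e(f_i)\subseteq J$ by Proposition~\ref{chain}(a). Moreover $f_i\in\Lambda(g_{\CI_{T_i}})$, because the ideals $\CI_{T_i}$ increase with~$i$. By Proposition~\ref{chain}(c), some $i\in[K]$ satisfies
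$$d\big(g_{\CI_{T_{i-1}}},g_{\CI_{T_i}}\big)\leq\rho(f_{i-1},f_i)\leq\frac{2|J|}K\leq\frac{4\alpha}t+12\Big(\frac{3\ln t}t\Big)^t\beta .$$
For $Y=Y_{j_i}$, we have $\CI_{T_{i-1}}\cap2^Y=\partial Y$ and $\CI_{T_i}\cap2^Y=2^Y$. By Lemma~\ref{contexts}(a) and~$(**)$, the left hand side is therefore at least $\alpha(k-1,h-1,t)$.
\end{proof}

\begin{theorem} \label{growth}
Let $t\geq8$, let $k,h\leq N$, and put $\varepsilon=(5\ln t/t)^t$.
\begin{enumerate}
\item If $k\geq t^2+t$ and $h\geq t+1$, then $\alpha(k-2t+1,h-t-1,1)\leq\varepsilon\,\beta(k,h)$.
\item If $h\geq t^2+t$ and $k\geq t+1$, then $\beta(k-t-1,h-2t+1)\leq\varepsilon\,\alpha(k,h,1)$.
\item If $k\geq(t+1)^2$, then $\beta(k-3t,k-3t)\leq\varepsilon^2\beta(k,k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $\beta=\beta(k,h)$, $\eta=(3\ln t/t)^t$, and $\alpha_r=\alpha(k-r,h-1-r,t)$ for $0\leq r\leq t$. By Lemma~\ref{easy}(b), $\alpha_0\leq\beta$. By Proposition~\ref{step} and Lemma~\ref{easy}(a),
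$$\alpha_{r+1}\leq\frac4t\,\alpha_r+12\eta\beta\qquad(0\leq r<t).$$
Since $4/t\leq1/2$ and $25\leq(3/2)^t$, this gives
$$\alpha_t\leq(4/t)^t\beta+24\eta\beta\leq25\eta\beta\leq\varepsilon\beta .$$
We conclude by Lemma~\ref{easy}(c).

(b) Exchange left and right. This preserves the alphabet and the class of circuits, and it replaces our 2NFA by its mirror image. Up to the numbering of the wires, it exchanges the pair $(\Id,b)$ with the pair $(g_{\partial\{1\}},g_{2^{\{1\}}})$, where $g_{\partial\{1\}}=\Id$. So (b) is statement (a) for the mirror automaton.

(c) Apply (a) to the type $(k,k)$, and then (b) to the type $(k-2t+1,k-t-1)$.
\end{proof}


\section{The cost of removing alternation} \label{Section-automata}

We now return to automata and prove the two bounds announced in the introduction.

\begin{theorem} \label{lower}
For every sufficiently large~$n$, there is an $n$-state 2AFA over an alphabet of 14 letters such that every equivalent 2NFA has at least
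$$2^{\frac16n\log_2n-O(n\log\log n)}$$
states.
\end{theorem}

\begin{proof}
Let $N=\lfloor(n-6)/2\rfloor$. By Proposition~\ref{realization}(b), the language $L_N$ has a 2AFA with $n$ states, one of them possibly unused. Consider a 2NFA for $L_N$ with $m$ states. By letting its accepting states move only to the right, we may assume that every accepted word has a computation ending in an accepting state on the right endmarker. If $D(w)\subseteq D(w')$, it follows that replacing a factor $w$ of an accepted word by $w'$ gives an accepted word.

We claim that $\beta(k,k)\geq1$ for $1\leq k\leq N$. Let $w$ and $w'$ realize $\Id$ and $b$ in type $(k,k)$. On their right, place a word which supplies the backward value~$\{k\}$. On their left, place a word which supplies the forward value~$\emptyset$ and moves the backward wire $k$ to position~$1$. The resulting word lies in $L_N$ in the case of~$w$, but not in the case of~$w'$. Thus $D(w)\not\subseteq D(w')$, proving the claim.

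Let $t=\lfloor\sqrt{N/\ln N}\rfloor$, which is at least $8$ for large~$N$. Starting from $k=N$, apply Theorem~\ref{growth}(c) as long as $k\geq(t+1)^2$. The number $\ell$ of applications satisfies $1\leq N-3t\ell<(t+1)^2$. Hence
$$2m\geq\beta(N,N)\geq\Big(\frac t{5\ln t}\Big)^{2t\ell}.$$
Now $2t\ell=\frac23N-O(N/\log N)$ and $\log_2\big(t/(5\ln t)\big)=\frac12\log_2N-O(\log\log N)$. Therefore
$$\log_2m\geq\tfrac13N\log_2N-O(N\log\log N)=\tfrac16n\log_2n-O(n\log\log n),$$
as required.
\end{proof}

The upper bound certifies termination by ordering the configurations, as in~\cite{GO}. Two-way motion lets us avoid storing the orders of two cells at the same time.

\begin{theorem} \label{upper}
Every $n$-state 2AFA, over any finite alphabet, is equivalent to a 2NFA with $n^n2^{O(n)}$ states.
\end{theorem}

\begin{proof}
Consider a set of \emph{active} configurations containing the initial one, a direction in $\{-1,0,+1\}$ for each active existential configuration, and a total order on all configurations. We require the following of every active nonaccepting configuration~$c$. If $c$ is universal, all its successors are active and precede~$c$. If $c$ is existential, some successor in the chosen direction is active and precedes~$c$. By the definition of winning configurations, such data exist if and only if the word is accepted.

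The requirements concerning a given direction involve at most two adjacent cells. Moreover, two total orders which agree on the intersection of their domains have a common extension. So it suffices to order the $2n$ configurations of each pair of adjacent cells, consistently on each single cell.

The 2NFA proceeds from left to right, holding a \emph{record} of the current cell: its active states, their directions, and the order of its $n$ configurations. It guesses the first record, with the initial state active, and in each cell it checks the requirements for direction~$0$. To pass to the next cell, it guesses the active states and the directions there. It also guesses a pattern with $n$ symbols ``old'' and $n$ symbols ``new'', telling to which cell each place of the joint order belongs. Start just after a prefix of the pattern for which the excess of old over new symbols is minimal, and read the pattern cyclically. Then the old symbols read are always at least as numerous as the new ones, as in the cycle lemma~\cite{DM}.

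The automaton guesses the set $E$ of configurations preceding the starting place, and sets $E'=E$. It then treats the $2n$ places in this cyclic order. At an old place, it takes the corresponding configuration from the stored order and erases it there. At a new place, it guesses a configuration of the new cell and stores it. In both cases it checks that this configuration is not in~$E'$, and moves the head to its cell. There it verifies the requirements directed towards the other cell, with $E'$ as the set of preceding configurations, and adds the configuration to~$E'$. After place~$2n$, it checks that $E'$ contains all $2n$ configurations and resets $E'$ to~$\emptyset$. At the end, it checks that $E'=E$.

These checks succeed exactly when the guesses describe a valid joint order, and the automaton then holds the new record. It accepts once the right endmarker has been treated. At any moment, the two partial lists contain at most $n$ states in total, and all the other data take $2^{O(n)}$ values.
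\end{proof}

\begin{corollary}
We have $\kappa(n)=2^{\Theta(n\log n)}$. The same estimate holds over every fixed alphabet with at least two letters.
\end{corollary}

\begin{proof}
Only the lower bound over two letters remains to be proved. Encode the letters of $\Sigma$ by blocks of four bits. A 2AFA with $O(N)$ states can simulate the automaton of Proposition~\ref{realization} on encoded words, by reading the current block before each transition and then moving to the beginning of the appropriate block or to an endmarker. From an equivalent 2NFA with $m$ states, we get a 2NFA for $L_N$ with $O(m)$ states by storing the position inside the block. Now apply the proof of Theorem~\ref{lower}.
\end{proof}


\section{Examples} \label{Section-examples}

We end with two examples which explain the form of the argument.

\begin{example} \label{orders}
Take the total orders on $[n]$ as letters, and consider the language of all words $\sigma\sigma$ of length two. It has a 2AFA with $O(n)$ states. After checking the length, this automaton enters all the universal states $\ell_1,\ldots,\ell_n$ on the first letter. On the first letter~$\sigma$, the state $\ell_i$ moves right to all the universal states $r_j$ with $j<_\sigma i$. On the second letter~$\tau$, the state $r_j$ moves left to all $\ell_i$ with $i\leq_\tau j$. All branches are finite if and only if $\sigma=\tau$.

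A one-way nondeterministic automaton for this language needs $n!$ states, by a fooling set. But a two-way deterministic automaton with $O(n^2)$ states can compare the two orders pair by pair. So a factorial one-way bound need not give even a superpolynomial two-way bound.
\end{example}

\begin{example} \label{greatest}
Replace least solutions by greatest solutions in the definition of~$L_N$. The resulting language has a one-way nondeterministic automaton with $O(4^N)$ states, which guesses a solution boundary by boundary. Accordingly, the last identity of Lemma~\ref{waiting} fails: in a greatest solution, a nonempty forward set and the backward signal $h$ let each other through, so that $\lambda g_\CI b\mu=\Id$.
\end{example}


\begin{thebibliography}{CKS}

\bibitem[Be]{Be} H.~Beki\'c. Definable operations in general algebras, and the theory of automata and flowcharts. In \emph{Programming Languages and Their Definition}, Lecture Notes in Comput. Sci. 177, Springer, 1984, 30--55.

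\bibitem[CKS]{CKS} A.~K.~Chandra, D.~C.~Kozen, L.~J.~Stockmeyer. Alternation. \emph{J. ACM} 28 (1981), 114--133.

\bibitem[DM]{DM} A.~Dvoretzky, Th.~Motzkin. A problem of arrangements. \emph{Duke Math. J.} 14 (1947), 305--313.

\bibitem[Ge]{Ge} V.~Geffert. An alternating hierarchy for finite automata. \emph{Theoret. Comput. Sci.} 445 (2012), 1--24.

\bibitem[GO]{GO} V.~Geffert, A.~Okhotin. Transforming two-way alternating finite automata to one-way nondeterministic automata. In \emph{MFCS 2014}, Lecture Notes in Comput. Sci. 8634, Springer, 2014, 291--302.

\bibitem[KZ]{KZ} C.~Kapoutsis, M.~Zakzok. Alternation in two-way finite automata. \emph{Theoret. Comput. Sci.} 870 (2021), 75--102.

\bibitem[LLS]{LLS} R.~E.~Ladner, R.~J.~Lipton, L.~J.~Stockmeyer. Alternating pushdown and stack automata. \emph{SIAM J. Comput.} 13 (1984), 135--155.

\bibitem[MM]{MM} P.~Martin, V.~Mazorchuk. Partitioned binary relations. \emph{Math. Scand.} 113 (2013), 30--52.

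\bibitem[O1]{O1} OpenAI. An exponential state lower bound for two-way nondeterministic complementation. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[O2]{O2} OpenAI. An exponential two-way deterministic state lower bound for one-way liveness. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SS]{SS} W.~J.~Sakoda, M.~Sipser. Nondeterminism and the size of two way finite automata. In \emph{Proc. 10th ACM Symposium on Theory of Computing}, 1978, 275--286.

\bibitem[Se]{Se} R.~Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}, Springer, 1993, 37--67.

\bibitem[Va]{Va} M.~Y.~Vardi. A note on the reduction of two-way automata to one-way automata. \emph{Inform. Process. Lett.} 30 (1989), 261--264.

\end{thebibliography}

\end{document}
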